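# Cosheafification beyond locally presentable categories, and convergence of the plus construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that cosheafification exists on every small site for coefficients in any locally bounded category, such as Hausdorff spaces or Hausdorff locally convex spaces, and we construct it by an explicit transfinite tower. For locally presentable coefficients, simply iterating the dual plus construction converges to it. This follows from a theorem of independent interest: the terminal-coalgebra chain of every accessible endofunctor of a locally presentable category converges. For sets and modules we give optimal bounds on the lengths of both towers. Finally, we show that boundedness cannot be dropped.

## 1. Introduction

Let $(\mathbf C,J)$ be a small site and $\mathbf K$ a locally small, complete and cocomplete category. A *precosheaf* is a functor $A:\mathbf C\to\mathbf K$. For a sieve $R$ on $U$, put
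$$A(R)=\operatorname*{colim}_{(V\to U)\in R}A(V),$$
and let $\sigma_R=\sigma_R^A:A(R)\to A(U)$ be the canonical map. The precosheaf $A$ is a *cosheaf* if $\sigma_R$ is invertible for every covering sieve $R$. A *cosheafification* of $A$ is a terminal object among cosheaves over $A$. The *plus construction* is
$$A_+(U)=\lim_{R\in J(U)}A(R).$$
It comes with a natural map $\varepsilon_A:A_+\to A$.

We use the setting of Freyd and Kelly [FK]. Our definition includes cowellpoweredness, which some later authors omit [LP].

**Definition.** $\mathbf K$ is *locally bounded* if it has a factorization system $(\mathcal E,\mathcal M)$, a set $\mathcal G$ of objects and a regular cardinal $\lambda$ satisfying the following. "Subobject" and "quotient" refer to $\mathcal M$ and $\mathcal E$.

* **(P)** $\mathcal E$ consists of epimorphisms, $\mathcal M$ consists of monomorphisms, and each object has only a set of quotients.
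* **(G)** A subobject of $Y$ through which all maps $G\to Y$, $G\in\mathcal G$, factor is all of $Y$.
* **(B)** A map from $G\in\mathcal G$ to a $\lambda$-directed union of subobjects factors through one of them.

Every locally presentable category is locally bounded [FK].

### Previously known results

* Prasolov [P] proved that cosheafification exists if $\mathbf K$ or $\mathbf K^{op}$ is locally presentable. Curry [C] had treated vector spaces on a topological space. Shimizu [S] proved an $\infty$-categorical analogue, again for presentable coefficients.
* By Freyd and Kelly [FK, 5.2.1], the models of a small *limit* sketch in a locally bounded category are reflective. Thus cosheafification exists if $\mathbf K^{op}$ is locally bounded.
* Prasolov obtained the formula $A_{++}$ when $\mathbf K^{op}$ is locally finitely presentable, and for pro-objects in a cocomplete category; compare [KS, §17.4]. If $\mathbf K^{op}$ is locally presentable, Kelly's transfinite construction [K] applies.
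* When $\mathbf K$ itself is locally presentable, for example $\mathbf{Set}$ or $\mathbf{Ab}$, the existence proofs in [C, P, S] use adjoint functor theorems. Explicit descriptions exist in special cases, such as Funk's for sets on complete metric spaces [F].
* Worrell [W] proved that the terminal-coalgebra chain of an accessible endofunctor of a locally presentable category converges *if the functor preserves monomorphisms*. This hypothesis is still present in [AMM, Theorem 4.1]. The functor $(-)_+$ does not satisfy it in general, because the pushout functor on spans does not preserve monomorphisms.

### New results

Call a precosheaf *reduced* if $\sigma_R\in\mathcal E$ for all covering sieves $R$. Every $A$ has a largest reduced subobject $rA$ (§3). Define the *plain tower* and the *reduced tower* by
$$A_0=A,\qquad A_{\alpha+1}=(A_\alpha)_+,\qquad A_\delta=\lim_{\alpha<\delta}A_\alpha,$$
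$$A^{(0)}=rA,\qquad A^{(\alpha+1)}=r\big((A^{(\alpha)})_+\big),\qquad A^{(\delta)}=r\lim_{\alpha<\delta}A^{(\alpha)}.$$
Here $\delta$ is a limit ordinal, and the successor transition maps are induced by $\varepsilon$. A tower *converges at $\alpha$* if its $\alpha$-th term is a cosheaf. That term is then the cosheafification of $A$ (§§2–3).

**Theorem A.** *If $\mathbf K$ is locally bounded, the reduced tower of every precosheaf on every small site converges. Hence, with [FK], cosheaves are coreflective in precosheaves whenever $\mathbf K$ or $\mathbf K^{op}$ is locally bounded.*

Coreflectivity holds for all small colimit sketches (Theorem 3.2), which gives the colimit counterpart of the Freyd–Kelly theorem.

**Theorem B.** *The terminal-coalgebra chain of every accessible endofunctor of a locally presentable category converges. If $\mathbf K$ is locally presentable, the plain tower of every precosheaf on every small site converges.*

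**Theorem C.** *Let $\mathbf K$ be the category of sets, or of modules over a nonzero ring $k$ (for sets, put $|k|=0$). Let $\kappa$ be an infinite cardinal bounding $|k|$, $|\mathrm{Mor}\,\mathbf C|$ and the number of covering sieves. Write $|A|=\sup_U|A(U)|$.*

1. *If $\mu=\mu^\kappa$ is infinite and $|A|\le\mu$, the reduced tower converges at some $\alpha<\mu^+$.*
2. *If $\theta>\kappa$ is a strong limit cardinal and $|A|<\theta$, the plain tower converges at $\theta$.*
3. *On the space $[0,1]$, for every ordinal $\alpha$ there is an $A$ with $|A|\le|\alpha|+|k|+\aleph_0$ for which neither tower converges at $\alpha$. So neither $\mu^+$ nor $\theta$ can be replaced by a smaller ordinal.*

**Theorem D.** *There is a complete, cocomplete category satisfying (P) and (G) such that, on every Hausdorff space containing a nontrivial convergent sequence, some precosheaf has no cosheafification.*

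Theorem A applies to Hausdorff spaces, compactly generated weak Hausdorff spaces, Hausdorff topological groups and Hausdorff locally convex spaces. In each case, $\mathcal E$ consists of the surjections, $\mathcal M$ consists of the embeddings, and $\mathcal G$ consists of the free object on one point. Directed unions are set-theoretic, so (B) holds.

The category $\mathbf{Haus}$ shows that the extension is strict.

* It is not locally presentable, since it has no strong generator. Indeed, for each regular $\kappa$ there is a nondiscrete Hausdorff space whose subspaces of size $<\kappa$ are all discrete.
* Its opposite is not locally bounded, since $\mathbf{Haus}$ has no cogenerating set. For each Hausdorff $Y$ there is a Hausdorff space with at least two points whose maps to $Y$ are all constant [H].

## 2. The plus construction

Let $p_R:A_+(U)\to A(R)$ be the projection. For $f:V\to U$, the map $A_+(f)$ has $R$-component
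$$A_+(V)\to A(f^*R)\to A(R).$$
The map $\varepsilon_A$ is the projection at the maximal sieve, so it equals $\sigma_Rp_R$ for every $R$. If $f\in R$, then $f^*R$ is maximal. Therefore
$$p_R\circ\sigma_R^{A_+}=\varepsilon_A(R):A_+(R)\to A(R).\tag{1}$$

The next lemma is standard in the theory of well-pointed endofunctors [K].

**Lemma 2.1.**

(a) *If all $\sigma_R^S$ are epimorphisms, then $\operatorname{Hom}(S,A_+)\to\operatorname{Hom}(S,A)$ is injective. If $S$ is a cosheaf, it is bijective.*

(b) *$A$ is a cosheaf $\iff$ $\varepsilon_A$ is invertible $\iff$ $\varepsilon_A$ has a section.*

(c) $(\varepsilon_A)_+=\varepsilon_{A_+}$.

*Proof.* For $g:S\to A_+$, naturality of $\sigma_R$ and (1) give
$$p_R\,g_U\,\sigma_R^S=(\varepsilon_Ag)(R).\tag{2}$$
This proves injectivity in (a). If $S$ is a cosheaf, then $\varepsilon_S$ is clearly invertible, and $h:S\to A$ lifts to $h_+\varepsilon_S^{-1}$.

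If $g$ is a section of $\varepsilon_A$, then $p_Rg_U$ is a left inverse of $\sigma_R$ by (2). It is a right inverse because $\sigma_Rp_R=\varepsilon_A$. This proves (b).

Finally, (1) gives
$$p_R(\varepsilon_A)_+=\varepsilon_A(R)\,p_R^{A_+}=p_R\,\sigma_R^{A_+}p_R^{A_+}=p_R\,\varepsilon_{A_+},$$
which proves (c). ∎

By induction, $\operatorname{Hom}(B,A_\alpha)\cong\operatorname{Hom}(B,A)$ for every cosheaf $B$. So if $A_\alpha$ is a cosheaf, it is the cosheafification, and the tower is constant from then on.

## 3. Locally bounded coefficients

Let $\mathbf K$ be locally bounded, and give $\mathbf K^{\mathbf C}$ the pointwise factorization system. We use these standard facts [FK, §2]:

* $\mathcal E$ contains the regular epimorphisms.
* $\mathcal E$ is closed under composition, coproducts and wide pushouts.
* If $gf\in\mathcal E$, then $g\in\mathcal E$.

By (G), the canonical map $\coprod_{G\to Y}G\to Y$ is in $\mathcal E$ for every $Y$. Hence a subobject is determined by the maps from $\mathcal G$ that factor through it, and subobjects form a set.

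Coproducts and quotients of reduced precosheaves are reduced. So the union $rA$ of all reduced subobjects of $A$ is reduced, and
$$\operatorname{Hom}(S,rA)=\operatorname{Hom}(S,A)\quad\text{for reduced }S.\tag{3}$$
By (3) and Lemma 2.1(a), the map $\operatorname{Hom}(S,A^{(\alpha)})\to\operatorname{Hom}(S,A)$ is injective for reduced $S$ and bijective for cosheaves $S$. In particular, if $A^{(\alpha)}$ is a cosheaf, it is the cosheafification, and the tower is constant from then on.

The proof in [P] needs a generating set of cosheaves. We need only a generating set of reduced precosheaves, and (B) provides one.

**Lemma 3.1.** *There is a set $\mathcal S$ of reduced precosheaves with the following property. For every reduced $B$ and every $x:G\to B(U)$ with $G\in\mathcal G$, there is a map $S\to B$ with $S\in\mathcal S$ such that $x$ factors through $S(U)$.*

*Proof.* Call a map $y:G_y\to B(U_y)$ with $G_y\in\mathcal G$ a *point of $B$ at $U_y$*. For a set $P$ of points, put
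$$F_P=\coprod_{y\in P}\mathbf C(U_y,-)\cdot G_y,$$
where the dot denotes a copower. Let $\langle P\rangle\subseteq B$ be the image of the canonical map $F_P\to B$. For $R\in J(U)$, let $I(P,R)\subseteq B(U)$ be the image of $\langle P\rangle(R)\to B(U)$.

Fix $R$. The subobjects $I(P,R)$ with $|P|<\lambda$ form a $\lambda$-directed family. Their union contains $B(f)y$ for every $f:V\to U$ in $R$ and every point $y$ at $V$. These maps are the components of
$$\coprod_{f,y}G_y\longrightarrow\coprod_fB(V)\longrightarrow B(R)\longrightarrow B(U),$$
a composite of three maps in $\mathcal E$. So the union is $B(U)$. By (B), for each point $y$ at $U$ we can choose a set $P(y,R)$ of fewer than $\lambda$ points such that $y$ factors through $I(P(y,R),R)$.

Let $\kappa\ge\lambda$ bound $|\mathrm{Mor}\,\mathbf C|$ and the number of covering sieves. Starting from $\{x\}$ and closing off in $\omega$ steps, we obtain a set $P\ni x$ with $|P|\le\kappa$ such that for all $y\in P$:

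* $B(f)y\in P$ for every morphism $f$ with domain $U_y$;
* $P(y,R)\subseteq P$ for every $R\in J(U_y)$.

Put $S=\langle P\rangle$. By the first condition, $S(U)$ is the smallest subobject of $B(U)$ containing the points of $P$ at $U$. By the second, these points all factor through $I(P,R)$, for each $R\in J(U)$. Hence $I(P,R)=S(U)$, which says that $S$ is reduced.

So we may take for $\mathcal S$ representatives of the reduced quotients of coproducts of at most $\kappa$ precosheaves $\mathbf C(U,-)\cdot G$. They form a set by (P). ∎

**Proof of Theorem A.** For $S\in\mathcal S$, the sets $\operatorname{Hom}(S,A^{(\alpha)})$ form a decreasing chain of subsets of $\operatorname{Hom}(S,A)$. Since $\mathcal S$ is a set, there is an $\alpha_0$ from which on all these chains are constant. Call their final values $H(S)$, and put
$$Q=\coprod_{S\in\mathcal S}H(S)\cdot S.$$
For $\alpha\ge\alpha_0$ there are evaluation maps $q_\alpha:Q\to A^{(\alpha)}$, compatible with the transition maps. They lie in $\mathcal E$ by Lemma 3.1 and (G).

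The object $Q$ has only a set of quotients. So there are $\beta>\alpha\ge\alpha_0$ and an isomorphism $t$ with $tq_\beta=q_\alpha$. Since $q_\beta$ is epic, $t$ is the transition map $A^{(\beta)}\to A^{(\alpha)}$. This map factors through $\varepsilon_{A^{(\alpha)}}$, which therefore has a section. By Lemma 2.1(b), $A^{(\alpha)}$ is a cosheaf. ∎

**Proof of Theorem C(1).** Here $\lambda=\aleph_0$ and $\mathcal G$ consists of the free object on one element. The members of $\mathcal S$ satisfy $|S|\le\kappa$, so $|\mathcal S|\le2^\kappa\le\mu$. Let $W$ be the set of tuples $(S,h,U,s)$ with $S\in\mathcal S$, $h:S\to A$ and $s\in S(U)$. Then $|W|\le\mu^\kappa=\mu$.

Write $(S,h,U,s)\sim_\alpha(S',h',U,s')$ if $h$ and $h'$ both lift to $A^{(\alpha)}$ and their unique lifts send $s$ and $s'$ to the same element. These partial equivalence relations decrease with $\alpha$. By Lemma 3.1, the set of $\sim_\alpha$-classes is $\coprod_UA^{(\alpha)}(U)$.

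For some $\alpha<\mu^+$, the relations $\sim_\alpha$ and $\sim_{\alpha+1}$ coincide. Then $A^{(\alpha+1)}\to A^{(\alpha)}$ is bijective, and Lemma 2.1(b) applies. ∎

The next proof combines Lemma 3.1 with the method of simple quotients, familiar from the theory of terminal coalgebras [AM].

**Theorem 3.2.** *Let $\mathbf K$ be locally bounded and let $\Phi$ be a set of small cocones in a small category $\mathbf C$. The functors $\mathbf C\to\mathbf K$ sending every member of $\Phi$ to a colimit cocone form a coreflective subcategory of $\mathbf K^{\mathbf C}$.*

*Proof.* Call these functors *models*. For a cocone $R\in\Phi$ with vertex $U$, let $A(R)$ be the colimit of $A$ over the base of $R$. The definition of "reduced" and Lemma 3.1 use no axiom of a topology, so they carry over verbatim.

Fix $A$. The category $\mathcal D$ of models over $A$ is cocomplete, with pointwise colimits. Call $T\in\mathcal D$ *simple* if it has no proper quotient in $\mathcal D$. Every object has a simple quotient, namely the wide pushout of all its quotients in $\mathcal D$.

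Let $T$ be simple, let $S$ be reduced, and let $f,g:S\to T$ have the same composite to $A$. Let $T'$ be their coequalizer. Since $\sigma_R^T$ is invertible and $\sigma_R^S$ is epic,
$$T'(R)=\operatorname{coeq}\big(S(R)\rightrightarrows T(U)\big)=\operatorname{coeq}\big(S(U)\rightrightarrows T(U)\big)=T'(U).$$
So $T'\in\mathcal D$, and simplicity gives $f=g$.

By Lemma 3.1, $T$ is therefore a quotient over $A$ of $\coprod_{S\in\mathcal S}H(S)\cdot S$ for some subsets $H(S)\subseteq\operatorname{Hom}(S,A)$. Thus there is only a set of simple objects up to isomorphism. A cocomplete, locally small category with a weakly terminal set has a terminal object. ∎

## 4. Convergence of terminal chains

The *terminal-coalgebra chain* of an endofunctor $F$ of a complete category is
$$V_0=1,\qquad V_{\alpha+1}=FV_\alpha,\qquad V_\delta=\lim_{\alpha<\delta}V_\alpha.$$
Its transition maps $v_{\beta,\alpha}:V_\beta\to V_\alpha$ satisfy $v_{\beta+1,\alpha+1}=Fv_{\beta,\alpha}$. It *converges at $\alpha$* if $v_{\alpha+1,\alpha}$ is invertible.

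Every coalgebra $\gamma:C\to FC$ has a unique cone $\gamma_\alpha:C\to V_\alpha$ with $\gamma_{\alpha+1}=F(\gamma_\alpha)\gamma$. These cones are compatible with coalgebra morphisms.

Write $\beth_\omega(\mu)=\sup\{\mu,2^\mu,2^{2^\mu},\dots\}$.

**Theorem 4.1.** *Let $\lambda$ be an uncountable regular cardinal, let $\mathcal A$ be locally $\lambda$-presentable, and let $F:\mathcal A\to\mathcal A$ preserve $\lambda$-filtered colimits. Let $\mathcal P$ be a set of representatives of the $\lambda$-presentable objects. Let $\mu$ be an infinite cardinal bounding $|\mathcal P|$, $|\operatorname{Hom}(S,S')|$ and $|\operatorname{Hom}(S,FS')|$ for all $S,S'\in\mathcal P$. Then the terminal-coalgebra chain converges at $\theta=\beth_\omega(\mu)$.*

*Proof.* The category of coalgebras is cocomplete, and it is accessible because it is an inserter [AR, 2.72]. So it is locally presentable and has a terminal object $(T,\tau)$. By Lambek's lemma, $\tau$ is invertible. We show that $\tau_\theta:T\to V_\theta$ is invertible.

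Every object $Y$ is a $\lambda$-filtered colimit of objects of $\mathcal P$, and $F$ preserves this colimit. This gives two facts.

**(i)** Every map $S\to FY$ with $S\in\mathcal P$ equals $F(g)u$ for some $S'\in\mathcal P$, $u:S\to FS'$ and $g:S'\to Y$.

**(ii)** Let $C,S\in\mathcal P$. Suppose that $\gamma:C\to FC$, $i:C\to S$, $e:C\to Y$ and $s:S\to FY$ satisfy $si=F(e)\gamma$. Then there are $S'\in\mathcal P$, a map $i':C\to S'$ through which $e$ factors, and $u:S\to FS'$ with $ui=F(i')\gamma$.

For (ii), factor $e$ and $s$ through a common stage of the colimit. The two resulting maps $C\to FS'$ agree in $FY$, so they agree at a later stage.

**Step 1: $\tau_\alpha$ is monic for $\alpha\ge\mu^+$.**

Let $x,y:G\to T$ with $G\in\mathcal P$ satisfy $\tau_{\mu^+}x=\tau_{\mu^+}y$. Put $S_0=G\sqcup G$ and $x_0=[x,y]$. By (i), choose inductively $S_{n+1}\in\mathcal P$, $u_n:S_n\to FS_{n+1}$ and $x_{n+1}:S_{n+1}\to T$ with $\tau x_n=F(x_{n+1})u_n$.

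The $u_n$ make $C=\coprod_nS_n$ a coalgebra $(C,\gamma)$, and $C$ is $\lambda$-presentable because $\lambda$ is uncountable. The $x_n$ define the coalgebra morphism $C\to T$. The maps $x,y$ lift along it to $x',y':G\to C$.

Let $\Sigma_\beta$ be the set of maps $i:C\to S$, $S\in\mathcal P$, through which $\gamma_\beta$ factors. These sets decrease and have size at most $\mu$. Choose $\beta<\mu^+$ with $\Sigma_\beta=\Sigma_{\beta+1}$. The coequalizer of $x'$ and $y'$ belongs to $\Sigma_\beta$.

For each $i:C\to S$ in $\Sigma_\beta$, the map $\gamma_{\beta+1}=F(\gamma_\beta)\gamma$ factors through $i$. By (ii), there are $i':C\to S'$ in $\Sigma_\beta$ and $u_i:S\to FS'$ with $u_ii=F(i')\gamma$.

Let $j:C\to D$ be the wide pushout of all $i\in\Sigma_\beta$, with coprojections $k_i$. Each map $F(k_{i'})u_i$ restricts on $C$ to $F(j)\gamma$. Together they define a coalgebra structure on $D$ for which $j$ is a coalgebra morphism. By terminality, $C\to T$ factors through $j$. Since $jx'=jy'$, we get $x=y$.

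**Step 2: for each $\alpha<\theta$ there is a $\beta$ with $\alpha\le\beta<\theta$ such that every map $S\to V_\alpha$, $S\in\mathcal P$, that lifts to $V_\beta$ factors through $\tau_\alpha$.**

Put $\|Y\|=\sum_{S\in\mathcal P}|\operatorname{Hom}(S,Y)|$. By (i), $\|FY\|\le\mu\cdot\|Y\|$. At limit ordinals, $\|V_\delta\|\le\prod_{\alpha<\delta}\|V_\alpha\|$. By induction,
$$\|V_\alpha\|\le2^{\mu+|\alpha|}.$$

Fix $\alpha<\theta$. For $\beta\ge\alpha$, let $\Lambda_\beta$ be the set of maps $s:S\to V_\alpha$, $S\in\mathcal P$, that lift to $V_\beta$. These sets decrease. Hence $\Lambda_\beta=\Lambda_{\beta+1}$ for some $\beta$ with $\alpha\le\beta<(2^{\mu+|\alpha|})^+<\theta$.

Each $s\in\Lambda_\beta$ lifts to $FV_\beta$. Write a lift as $F(g)u_s$ by (i), and put $s'=v_{\beta,\alpha}g\in\Lambda_\beta$. Then
$$s=v_{\alpha+1,\alpha}\,F(s')\,u_s.$$
Let $C$ be the coproduct of the domains of all $s\in\Lambda_\beta$, and let $h:C\to V_\alpha$ have components $s$. Define $\gamma:C\to FC$ on the summand $s$ to be $F(\mathrm{in}_{s'})u_s$. Then
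$$h=v_{\alpha+1,\alpha}\,F(h)\,\gamma.$$

By induction, $v_{\alpha,\delta}h=\gamma_\delta$ for all $\delta\le\alpha$. The zero and limit cases are immediate, and the successor case is
$$v_{\alpha,\delta+1}h=v_{\alpha+1,\delta+1}F(h)\gamma=F(v_{\alpha,\delta}h)\gamma=\gamma_{\delta+1}.$$
So $h=\gamma_\alpha$, which factors through $\tau_\alpha$. Hence so does every $s\in\Lambda_\beta$.

**Step 3: conclusion.**

Let $s:S\to V_\theta$ with $S\in\mathcal P$. For $\mu^+\le\alpha<\theta$, the map $v_{\theta,\alpha}s$ factors through $\tau_\alpha$ by Step 2. By Step 1, the resulting map $S\to T$ is unique and independent of $\alpha$. Thus $s$ factors uniquely through $\tau_\theta$.

Since $\mathcal P$ is a strong generator, $\tau_\theta$ is invertible. Then so is $\tau_{\theta+1}=F(\tau_\theta)\tau$, and hence so is $v_{\theta+1,\theta}$. ∎

**Proof of Theorem B.** The first assertion is Theorem 4.1. For the second, let $\mathcal A=\mathbf K^{\mathbf C}/A$ and
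$$F(B\to A)=(B_+\xrightarrow{\varepsilon}B\to A).$$
Choose an uncountable regular $\lambda$ exceeding all $|J(U)|$ such that $\mathbf K$ is locally $\lambda$-presentable. Then $\mathcal A$ is locally $\lambda$-presentable [AR, 1.54, 1.57]. In $\mathbf K$, $\lambda$-small limits commute with $\lambda$-filtered colimits [AR, 1.59]. So $F$ preserves $\lambda$-filtered colimits.

The terminal-coalgebra chain of $F$ is the plain tower. To see this, we check by induction that $v_{\alpha+1,\alpha}=\varepsilon_{V_\alpha}$. This is clear for $\alpha=0$, and the successor step is Lemma 2.1(c). For a limit $\alpha$ and $\beta<\alpha$,
$$v_{\alpha,\beta+1}\,\varepsilon_{V_\alpha}=\varepsilon_{V_{\beta+1}}F(v_{\alpha,\beta+1})=F(\varepsilon_{V_\beta}v_{\alpha,\beta+1})=F(v_{\alpha,\beta}).$$
These equations characterize $v_{\alpha+1,\alpha}$. Now apply Theorem 4.1 and Lemma 2.1(b). ∎

**Proof of Theorem C(2).** Put $\nu=\max(\kappa,|A|)<\theta$, and take $\lambda=\nu^+$ in the preceding proof. The $\lambda$-presentable objects $S\to A$ satisfy $|S|\le\nu$. So there are at most $2^\nu$ of them up to isomorphism, and $|S_+|\le2^\nu$. Theorem 4.1 therefore applies with $\mu=2^\nu$. Since $\theta$ is a strong limit, $\beth_\omega(2^\nu)\le\theta$. ∎

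## 5. Lower bounds: proof of Theorem C(3)

We use the classical tree of decreasing sequences of ordinals. Fix $\alpha$. For $n\ge1$, let $T_n$ be the set of strictly decreasing sequences of length $n$ of ordinals below $\omega\alpha+2$. Truncation gives maps $T_m\to T_n$ for $m\ge n$.

Let $\Gamma$ be the one-dimensional CW complex with vertex set $\coprod_nT_n$ and an edge from each element of $T_{n+1}$ to its truncation in $T_n$. Define $p:\Gamma\to[0,1]$ by sending $T_n$ to $1/(n+1)$ and extending linearly over the edges.

Let $M(U)$ be the set of path components of $p^{-1}(U)$ or, in the module case, the free module on this set. Path components form a cosheaf on every space [P], so $M$ is a cosheaf. We have $M(U)=M(U\setminus\{0\})$. For $U_n=[0,1/n)$, the value $M(U_n)$ is $T_n$, respectively $k[T_n]$, and the maps between these values are the truncations.

Define
$$A(U)=\begin{cases}M(U)&\text{if }0\notin U,\\ \text{the terminal object}&\text{if }0\in U.\end{cases}$$
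Each $p^{-1}(U)$ meets an edge in countably many intervals, so $|A|\le|\alpha|+|k|+\aleph_0$.

Given subsets $D_n\subseteq T_n$, say that a map $M\to B$ has *type* $(D_n)$ if:

* it is invertible on all open sets not containing $0$;
* the kernel of $M(U_n)\to B(U_n)$ is the equivalence relation $\Delta\cup(D_n\times D_n)$, respectively the submodule $k[D_n]$.

The canonical map $M\to A$ has type $(T_n)$.

**Claim.** *If $M\to B$ has type $(D_n)$, then its lift $M\to B_+$ has type*
$$D'_n=\bigcap_{m\ge n}\operatorname{im}(D_m\to T_n).$$

*Proof.* The first condition holds because $B_+(U)$ depends only on the restriction of $B$ to $U$.

A covering sieve $R$ of $U_n$ contains some $U_m$ with $m\ge n$. Let $R'=\{V\in R:0\notin V\}$, which covers $U_n\setminus\{0\}$. Let $R_m\subseteq R$ be the covering sieve generated by $R'$ and $U_m$. As a presheaf, $R_m$ is the pushout of $R'$ and the representable presheaf of $U_m$ over that of $U_m\setminus\{0\}$. The assignment $R\mapsto B(R)$ is a weighted colimit, so it preserves this pushout. Hence
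$$B(R_m)=B(R')\sqcup_{B(U_m\setminus\{0\})}B(U_m)\cong M(U_n)\sqcup_{M(U_m)}B(U_m).$$

The map $M(U_n)\cong M(R)\to B(R)$ factors through the first coprojection of this pushout, and every $m\ge n$ occurs for some $R$. So the kernel of $M(U_n)\to B_+(U_n)$ is the intersection of the kernels of these coprojections.

Injections of sets or modules are stable under cobase change. Therefore the kernel of the $m$-th coprojection is generated by the image of the kernel of $M(U_m)\to B(U_m)$. It thus corresponds to the subset $\operatorname{im}(D_m\to T_n)$. Intersecting over $m$ proves the claim. ∎

Passing to the limit of a chain intersects the types. Replacing $B$ by $rB$ preserves the type, because $M\to B$ factors through the subobject $rB$. By induction, both $M\to A_\beta$ and $M\to A^{(\beta)}$ have type
$$D^\beta_n=\{t\in T_n:\text{the last entry of }t\text{ is at least }\omega\beta\}.$$
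For the successor step, note that $t\in T_n$ extends to an element of $D_m^\beta$ exactly when its last entry is at least $\omega\beta+(m-n)$.

Now $D_1^\alpha$ has two elements, while $D_1^{\alpha+1}$ is empty. So in both towers, the map from stage $\alpha+1$ to stage $\alpha$ is not injective at $U_1$. Hence stage $\alpha$ is not a cosheaf. ∎

## 6. Boundedness cannot be dropped: proof of Theorem D

The argument ends with Cantor's theorem, as does the classical proof that the power-set functor $\wp$ has no terminal coalgebra.

### The category

An object of $\mathbf K$ consists of three sets $N,Y,W$ and two maps
$$Y\times W\to W,\quad(y,w)\mapsto yw,\qquad\qquad\varphi:N\times\wp(\pi W)\to Y.$$
Here $\pi W$ is the quotient of $W$ by the equivalence relation generated by $w\sim yw$. A morphism is a triple of maps $f$ satisfying
$$f(yw)=f(y)f(w),\qquad f\varphi(a,S)=\varphi(fa,f_*S),$$
where $f_*$ is direct image under the induced map on $\pi W$.

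Limits are computed on underlying sets, with $\varphi$ defined componentwise using direct images under the projections. Images of morphisms are subalgebras. The sortwise surjections and injections form a factorization system satisfying (P).

The subalgebra generated by subsets $N',Y',W'$ has the following sorts:

* the first sort is $N'$;
* the second consists of $Y'$ and all $\varphi(a,S)$ with $a\in N'$ and $S$ contained in the image of $W'$ in $\pi W$;
* the third is the closure of $W'$ under the action of the second sort.

These sets are closed under $\varphi$, because the last step meets no new class of $\pi W$. So for infinite $\nu$, a set of $\nu$ elements generates at most $2^\nu$ elements. By the general adjoint functor theorem, $\mathbf K$ is cocomplete and has a free object on one element of each sort. These three objects satisfy (G). The initial object is empty, hence strict.

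### A coproduct

Let $E$ be free on one element $a$ of the first sort. For $B=(N,Y,W)$ put $Z=\pi W$. We claim that $E\sqcup B$ has underlying sets
$$\tilde N=N\sqcup\{a\},\qquad\tilde Y=Y\sqcup\wp(Z),\qquad\tilde W=W\sqcup\big(\tilde Y^*\times\wp(Z)\times W\big),\tag{4}$$
where $\tilde Y^*$ is the set of finite words. The action extends that of $B$ by
$$Sw=(\text{empty word},S,w),\qquad y(t,S,w)=(yt,S,w)$$
for $S\in\wp(Z)$, $w\in W$ and $y\in\tilde Y$.

The retraction $\rho:\tilde W\to W$ given by $\rho(t,S,w)=w$ identifies $\pi\tilde W$ with $Z$. Extend $\varphi$ by $\varphi(a,S)=S$.

Given $f:B\to D$ and a prescribed image $a'$ of $a$, there is a unique extension to a morphism from (4). It sends $S$ to $\varphi(a',f_*S)$ and $(t,S,w)$ to $f(t)f(S)f(w)$. This proves the claim.

### The precosheaf

First let $\Omega=\mathbb N\cup\{\infty\}$ be the convergent sequence, and put $U_n=\{n,n+1,\dots,\infty\}$. The sets $\varnothing$, $\{n\}$ and $U_n$ form a basis closed under intersections. Every cover of $U_n$ is refined by a partition $\{n\},\dots,\{m-1\},U_m$. So a cosheaf on $\Omega$ amounts to objects $B(\{n\})$ and $B(U_n)$ together with isomorphisms
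$$B(\{n\})\sqcup B(U_{n+1})\cong B(U_n).$$

Put $A(U)=\coprod_{n\in U}E$ if $\infty\notin U$, and $A(U)=1$ otherwise. A map from a cosheaf $B$ to $A$ is just a family of maps $B(\{n\})\to E$.

Suppose that $T\to A$ is a cosheafification. Testing against skyscraper cosheaves at the open point $n$ shows that $T(\{n\})\to E$ is invertible. Therefore $T_n=T(U_n)=(N_n,Y_n,W_n)$ is obtained from $T_{n+1}$ by (4). In particular:

* all the sets $\pi W_n$ are identified with one set $Z$;
* $Y_n=Y_{n+1}\sqcup L_n$, where $L_n=\{S_n:S\subseteq Z\}$ is a copy of $\wp(Z)$;
* there are retractions $\rho_n:W_n\to W_{n+1}$.

We construct an injection $\wp(Z)\to Z$.

### Construction of the map

Fix $S\subseteq Z$. Let $B_n$ be obtained from $T_n$ by adjoining elements $x_m$ ($m\ge n$) of the third sort, subject to the relations $x_m=S_mx_{m+1}$. This object exists because $\mathbf K$ is cocomplete.

The relation for $x_n$ merely defines $x_n$, so $E\sqcup B_{n+1}\cong B_n$. Hence the $B_n$ form a cosheaf $B$ over $A$, equipped with a map $T\to B$ over $A$. By terminality this map has a retraction. The images of the $x_n$ under the retraction are elements
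$$w_n^S\in W_n\qquad\text{with}\qquad w_n^S=S_nw_{n+1}^S.$$
Send $S$ to the class $[w_0^S]\in Z$.

### Injectivity

Define $\chi_m:W_m\to\wp(Z)\sqcup\{*\}$ to be $*$ on $W_{m+1}$ and the middle coordinate on the triples in (4). For $n\le m$, put $\chi_m^n=\chi_m\rho_{m-1}\cdots\rho_n$. We claim that
$$\chi_m^n(yw)=\chi_m^n(w)\qquad\text{for }w\in W_n,\ y\in Y_n\setminus L_m.\tag{5}$$
For $n=m$, this is immediate from the action in (4). For $n<m$, either $\rho_n(yw)=\rho_n(w)$, or else $y\in Y_{n+1}$ and $w\in W_{n+1}$. So (5) follows by downward induction on $n$.

Since $\rho_n(w_n^S)=w_{n+1}^S$, we have $\chi_m^0(w_0^S)=S$ for every $m$.

Suppose that $[w_0^S]=[w_0^{S'}]$. These two elements are joined by a finite zigzag of steps $w\sim yw$. The sets $L_m$ are pairwise disjoint, so some $L_m$ contains none of the finitely many $y$ that occur. By (5),
$$S=\chi_m^0(w_0^S)=\chi_m^0(w_0^{S'})=S'.$$
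Thus $\wp(Z)$ injects into $Z$, a contradiction. So $A$ has no cosheafification.

### Other spaces

Let $i:\Omega\hookrightarrow X$ be an embedding into a Hausdorff space. Then $O=X\setminus\Omega$ is open. The functor $(i_*B)(U)=B(U\cap\Omega)$ is fully faithful and preserves cosheaves.

Let $B$ be a cosheaf on $X$ over $i_*A$. Since the initial object is strict, $B$ is initial on open subsets of $O$. The cosheaf condition for the cover $\{U,O\}$ then gives $B(U)\cong B(U\cup O)$. Hence $B\cong i_*B'$, where $B'(V)=B(V\cup O)$ is a cosheaf on $\Omega$.

The categories of cosheaves over $A$ and over $i_*A$ are therefore equivalent. So $i_*A$ has no cosheafification. ∎

On a discrete space, $U\mapsto\coprod_{x\in U}A(\{x\})$ is always a cosheafification. Consequently, *a metrizable space admits cosheafification for all complete and cocomplete coefficient categories if and only if it is discrete.*
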